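\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Sharp limits on the time for spin flip from dark to bright states in quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive limits on the time for spin flip from dark to bright exciton states in quantum dots, using the luminescence which follows pulsed excitation of the dark states. The limits hold for any number of levels, any rates which obey detailed balance, and any inhomogeneous ensemble, provided that the dark levels are pumped in thermal proportion and that nonradiative loss is negligible or has a known common rate. For dark and bright states of equal weight, the decay time is at least $4/\ln 2=5.77$ times the rise time, and this constant is the best possible. The mean and variance of the emission time confine the spin flip time to an interval. For published data on InP dots at 10 K the interval is 107 to 240 ps, and it cannot be narrowed using these two moments. The limit which spin flip sets on the rate of luminescence decay is thus a consequence of detailed balance and does not rely on a two-state model.
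\end{abstract}

\maketitle

The time which an exciton spends in a dark state matters for the use of quantum dots as light sources and as spin memories. This time is usually inferred by fitting the luminescence to a model with one dark and one bright level \cite{labeau,johansen}. The results vary widely. Johansen {\it et al.} \cite{johansen} found 68 to 215 ns in InAs dots. Snoke, H\"ubner, R\"uhle, and Zundel \cite{snoke} created dark excitons in InP dots by two-photon absorption and found about 200 ps, which the journal version of their work gives as an upper limit. They also noted that in their model the decay time of the luminescence is at least $3+2\sqrt2\approx5.83$ times the rise time, and that their low-temperature data lie at this limit.

It is natural to ask how much of this belongs to the model. A real dot has at least four exciton levels, and the rates differ from one dot to the next. Even the two-state model gives two solutions for the spin flip time, and one must be chosen by hand. Larger level schemes have been solved \cite{narvaez}, and allowed intervals for the rates have been extracted from biexponential data \cite{cleveland}, but in each case the scheme is fixed in advance.

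Some general results are known for the mean $m$ and variance $\sigma^2$ of the time at which a Markov process ends. Aldous and Shepp \cite{aldous} showed that $m^2/\sigma^2$ cannot exceed the number of levels. Pal, Reuveni, and Rahav \cite{pal} bounded it by one plus half the entropy production. Chiclana and Peres \cite{peres}, and recently Chiclana \cite{chiclana}, obtained bounds logarithmic in the size of a graph, sharp up to a constant factor; Ref.~\cite{chiclana} also treats reversible chains. The entropy production and the graph are not known in a luminescence experiment, however, and these bounds do not separate the time spent in dark states from that spent in bright states.

The calculation reported here makes this separation. It gives two inequalities with the best possible constants, for which the only information needed about the dots is the thermal weight of the dark states.

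{\bf Theoretical Method}. We consider $N$ exciton levels with thermal weights $\pi_i$, which sum to one. The populations obey
\begin{equation}
\frac{dn_i}{dt}=\sum_j\left(w_{ji}n_j-w_{ij}n_i\right)-\Gamma_i n_i , \label{rate}
\end{equation}
where $w_{ij}$ is the rate from $i$ to $j$ and $\Gamma_i$ is the radiative rate. Detailed balance means that $g_{ij}=\pi_iw_{ij}$ is symmetric. We count the empty dot as level $N+1$, with $g_{i,N+1}=\pi_i\Gamma_i$.

The dark levels have total weight $q$, with $0<q<1$, and we write $\ell=\ln(1/q)$. The other $M$ levels are called bright, and their radiative rates are arbitrary. The laser creates the population $p_i=\pi_i/q$ in each dark level and $p_i=0$ in each bright level. Every exciton eventually radiates, so the luminescence $I(t)=\sum_i\Gamma_in_i$ is the probability density of the emission time, with mean $m$ and variance $\sigma^2$.

The decay time $\tau_d$ is the slowest time constant of (\ref{rate}). It always appears in $I(t)$, because the slowest mode of a connected group of levels has no change of sign. We define the rise time as $\tau_r=m-\tau_d$. This agrees with the usual fit $I\propto e^{-t/\tau_d}-e^{-t/\tau_r}$, for which
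\begin{equation}
m=\tau_d+\tau_r,\qquad \sigma^2=\tau_d^2+\tau_r^2 . \label{fit}
\end{equation}

Let $t_i=\int_0^\infty n_i\,dt$ be the mean time spent in level $i$. Its sums over the dark and the bright levels are $t_D$ and $t_B$, so that $m=t_D+t_B$. The radiative time and the spin flip time are
\begin{equation}
\tau_0=t_B,\qquad \tau=t_D-\frac{q}{1-q}\,t_B . \label{def}
\end{equation}
Integration of the two-state equations shows that these are exactly the time constants of Ref.~\cite{snoke}, where $q=1/2$. For an ensemble of two-state dots they are the averages of those constants. For a general dot they are the constants which make the two-state equations give the correct dark and bright populations under weak steady pumping.

Levels which are never reached can be discarded. This raises $q$ and lowers $M$, which only strengthens the inequalities (\ref{A}) and (\ref{B}) below. Then $v_i=t_i/\pi_i$ is positive for $i\le N$. Let $u_i$ be the mean time to emission starting from level $i$. All functions of the level are set to zero at $N+1$. Integrating (\ref{rate}) gives $\sum_jg_{ij}(v_i-v_j)=p_i$, and conditioning on the first jump gives $\sum_jg_{ij}(u_i-u_j)=\pi_i$. For any $f$, therefore,
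\begin{eqnarray}
\sum_{i<j}g_{ij}(u_i-u_j)(f_i-f_j)&=&\sum_i\pi_if_i, \label{u}\\
\sum_{i<j}g_{ij}(v_i-v_j)(f_i-f_j)&=&\sum_ip_if_i, \label{v}
\end{eqnarray}
where the pairs include level $N+1$.

The second moment of the emission time is $2\sum_i\pi_iu_iv_i$. We put $f=2uv$ in (\ref{u}) and $f=u^2$ in (\ref{v}), and subtract. Since $\sum_ip_iu_i^2\ge m^2$, the result is
\begin{equation}
\sigma^2\ge\sum_{i<j}g_{ij}(v_i+v_j)(u_i-u_j)^2 , \label{var}
\end{equation}
with equality when only one level is pumped. This identity, and its use with the Schwarz inequality, are found in Ref.~\cite{chiclana}.

The main step is to compare the dot with a ladder, in which each level is coupled only to its neighbors. The idea of sorting by the level sets of a solution is borrowed from symmetrization theory \cite{talenti}. We number the levels so that $v_1\ge v_2\ge\dots\ge v_N$. Among the first $k$ levels, let $Y_k$ be the total weight, $B_k$ the bright weight, and $P_k$ the initial population. Then $Y_k=qP_k+B_k$ and $P_k\le1$. To each bright level we assign
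\begin{equation}
\ell_k=\ln\frac{q+B_k}{q+B_{k-1}},\qquad \sum_{\rm bright}\ell_k=\ell .
\end{equation}
Taking $f$ in (\ref{v}) equal to one on the first $k$ levels and zero elsewhere gives
\begin{equation}
\sum_{i\le k<j}g_{ij}(v_i-v_j)=P_k . \label{cut}
\end{equation}
No term on the left is negative. Because the exciton can leave the first $k$ levels, $P_k>0$ whenever $v_k>v_{k+1}$.

Now let $e_k$ stand for either $v_k-v_{k+1}$ or $v_k^2-v_{k+1}^2$, and suppose that $f_k-f_{k+1}=a_ke_k$. With $E_{ij}=\sum_{i\le k<j}e_k$, the Schwarz inequality gives $(f_i-f_j)^2\le E_{ij}\sum_{i\le k<j}a_k^2e_k$. Summing over pairs and using (\ref{cut}), we obtain
\begin{equation}
\sum_{i<j}g_{ij}\frac{v_i-v_j}{E_{ij}}(f_i-f_j)^2\le\sum_kP_ka_k^2e_k . \label{key}
\end{equation}
Here and below, terms with $e_k=0$ or $E_{ij}=0$ are omitted; the corresponding differences of $f$ vanish.

{\bf Results}. Every dot described by (\ref{rate}) satisfies
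\begin{equation}
\sigma^2\ge t_D^2+\kappa\,t_B^2,\qquad
\kappa=\frac{1}{M\tanh(\ell/2M)}>\frac2\ell , \label{A}
\end{equation}
and
\begin{equation}
\tau_r\le M\tanh\!\left(\frac{\ell}{4M}\right)\tau_d<\frac{\ell}{4}\,\tau_d . \label{B}
\end{equation}
The constants are the best possible for every $q$ and $M$. When $M$ is unknown, $2/\ell$ and $\ell/4$ are the best possible.

To prove (\ref{A}), we take $e_k=v_k^2-v_{k+1}^2$ and $a_k=Y_k/P_k$, and write $Q=\sum_kY_k^2e_k/P_k$. Summation by parts gives $\sum_i\pi_if_i=Q$, while (\ref{key}) becomes
\[
\sum_{i<j}g_{ij}\frac{(f_i-f_j)^2}{v_i+v_j}\le Q .
\]
The Schwarz inequality applied to (\ref{u}), together with (\ref{var}), then gives $Q^2\le\sigma^2Q$, so that $\sigma^2\ge Q$. Since $P_k\le1$,
\[
\frac{Y_k^2}{P_k}=q^2P_k+2qB_k+\frac{B_k^2}{P_k}\ge q^2P_k+(q+B_k)^2-q^2 .
\]
We insert this in $Q$ and sum by parts again. For a bright level, $(q+B_k)^2-(q+B_{k-1})^2=\pi_k^2\coth(\ell_k/2)$, and therefore
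\begin{equation}
\sigma^2\ge q^2\sum_kp_kv_k^2+\sum_{\rm bright}t_k^2\coth\frac{\ell_k}{2} . \label{split}
\end{equation}
The first term is at least $(q\sum_kp_kv_k)^2=t_D^2$. By the Schwarz inequality, the second is at least $t_B^2/\sum\tanh(\ell_k/2)$. Concavity gives $\sum\tanh(\ell_k/2)\le M\tanh(\ell/2M)$, which proves (\ref{A}).

To prove (\ref{B}), we set $R_k=(v_k-v_{k+1})/P_k$, with $R_k=0$ if $v_k=v_{k+1}$. The matrix with elements $\pi_j\sum_{k\ge\max(i,j)}R_k$ is positive, so it has a positive eigenvector $f$ with a positive eigenvalue $1/\lambda$. This vector obeys
\begin{equation}
f_k-f_{k+1}=\lambda R_kS_k,\qquad S_k=\sum_{j\le k}\pi_jf_j . \label{eig}
\end{equation}
With $e_k=v_k-v_{k+1}$ and $a_k=\lambda S_k/P_k$, Equation (\ref{key}) gives
\[
\sum_{i<j}g_{ij}(f_i-f_j)^2\le\lambda^2\sum_kR_kS_k^2=\lambda\sum_i\pi_if_i^2 .
\]
The variational principle for the slowest mode then implies $1/\tau_d\le\lambda$.

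Since $f_k$ does not increase with $k$, the ratio $x_k=Y_k/S_k$ does not decrease. We have $m=\sum_kY_kP_kR_k$, so (\ref{eig}) and summation by parts give
\begin{equation}
\lambda m=\sum_kf_k\left[P_{k-1}(x_k-x_{k-1})+p_kx_k\right]. \label{sum}
\end{equation}
The term $k=1$ equals $p_1$. For any other dark level we use $P_{k-1}\le Y_{k-1}/q$ and $p_k=\pi_k/q$. The term is then at most
\[
\frac{f_k}{q}\left(\frac{Y_k^2}{S_k}-\frac{Y_{k-1}^2}{S_{k-1}}\right)
\le\frac{f_k}{q}\,\frac{\pi_k^2}{\pi_kf_k}=p_k ,
\]
again by the Schwarz inequality. The dark levels thus contribute at most one to (\ref{sum}).

For a bright level with $k>1$, let $a=S_{k-1}/S_k$ and $b=Y_{k-1}/Y_k$. Because $a+b/a\ge2\sqrt b$,
\[
f_k(x_k-x_{k-1})=\frac{(1-a)(1-b/a)}{1-b}\le\frac{1-\sqrt b}{1+\sqrt b}
=h\!\left(\frac{\pi_k}{Y_{k-1}}\right),
\]
where $h(x)=\tanh[\frac14\ln(1+x)]$. This function is increasing and concave, with $h(0)=0$, so $P_{k-1}h(x)\le h(P_{k-1}x)$. Also $P_{k-1}/Y_{k-1}\le1/(q+B_{k-1})$. The term in (\ref{sum}) is therefore at most $\tanh(\ell_k/4)$. Summing and using concavity gives $m/\tau_d\le1+M\tanh(\ell/4M)$, which is (\ref{B}).

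Both limits are reached by a ladder which starts with one dark level and has $Y_k=qe^{(k-1)\ell/M}$, with only the couplings $g_{k,k+1}$ nonzero. Here $P_k=1$ and $u_k-u_{k+1}=Y_k(v_k-v_{k+1})$, so (\ref{var}) gives $\sigma^2=Q$. Given any positive times with $t_B\le\ell t_D$, we choose $v_1=t_D/q$ and $v_k=t_B/(M\pi_k)$ for $k>1$. This sequence decreases, and it is produced by the couplings $g_{k,k+1}=1/(v_k-v_{k+1})$. Equation (\ref{A}) is then an equality.

For (\ref{B}) we choose instead $f_1=1/\sqrt q$ and $f_k=1/(\sqrt{Y_k}+\sqrt{Y_{k-1}})$, so that $S_k=\sqrt{Y_k}$, and take $g_{k,k+1}=\lambda S_k/(f_k-f_{k+1})$. Then $n_k\propto\pi_kf_ke^{-\lambda t}$ is a positive mode, so $\lambda=1/\tau_d$, and each step of the proof is an equality. Only the last level of these ladders radiates, but by continuity the other bright levels can be given small radiative rates with an arbitrarily small effect.

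Both inequalities survive inhomogeneous broadening. Equation (\ref{A}) says that the second moment is at least $(t_D+t_B)^2+t_D^2+\kappa t_B^2$. This is a convex function of $t_D$ and $t_B$, so the same relation holds for the ensemble averages. In (\ref{B}), the mean for each dot is bounded by a multiple of the slowest decay time in the ensemble. If $q$ and $M$ vary among the dots, one uses the smallest $q$ and the largest $M$.

Equation (\ref{A}) implies $m^2/\sigma^2\le1+M\tanh(\ell/2M)$. For two dark and two bright levels of equal weight this is 1.34, where the bound of Ref.~\cite{aldous} is 4. A similar hyperbolic function appears in the bound of Barato and Seifert for driven cycles \cite{barato}, with the driving force in place of $\ell$.

For $q=1/2$ and $M=1$, Equation (\ref{B}) gives the ratio $3+2\sqrt2$ of Ref.~\cite{snoke}. For any number of levels it gives
\begin{equation}
\tau_d\ge\frac{4}{\ln2}\,\tau_r=5.77\,\tau_r,\qquad\mbox{that is,}\qquad
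\tau_d\ge0.852\,(\tau+2\tau_0). \label{ratio}
\end{equation}
The standard spectral estimate, which bounds the surviving population by $q^{-1/2}e^{-t/\tau_d}$, gives only half of this ratio. Extra levels and disorder can therefore lower the two-state ratio by just one percent. The second form of (\ref{ratio}) applies to single-photon experiments as well, since the same slowest mode is present there. In every level scheme, slow spin flip forces a slow final decay.

We now turn to the spin flip time. Putting $t_D=m-t_B$ in (\ref{A}) and solving the quadratic gives
\begin{equation}
t_-\le\tau_0\le t_+,\qquad
t_\pm=\frac{m\pm\sqrt{(1+\kappa)\sigma^2-\kappa m^2}}{1+\kappa},\qquad
\tau=m-\frac{\tau_0}{1-q}. \label{range}
\end{equation}
For unknown $M$ we use $\kappa=2/\ell$. This interval is exact whenever
\begin{equation}
\frac{\sigma^2}{m^2}\le\frac{1+2\ell}{(1+\ell)^2}, \label{cond}
\end{equation}
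in the sense that every value inside it occurs for some ensemble with the given $m$ and $\sigma$. To see this, note that (\ref{cond}) implies $t_->0$ and $t_+\le\ell m/(1+\ell)$. Any $t_B$ between $t_-$ and $t_+$ therefore obeys $t_B\le\ell t_D$, and for large $M$ the ladder constructed above has mean $m$ and variance less than $\sigma^2$. We then mix two copies of this ladder, with all times scaled by two factors whose weighted mean is one. This leaves $t_D$ and $t_B$ unchanged and raises the variance to any desired value.

For $q=1/2$ and a transient of the form (\ref{fit}), the result is $\tau_-\le\tau\le\tau_+$, with
\begin{equation}
\tau_\pm=\frac{(\kappa-1)(\tau_d+\tau_r)\pm2\sqrt{\tau_d^2-2\kappa\tau_d\tau_r+\tau_r^2}}{\kappa+1},
\qquad\kappa=\frac{2}{\ln2}=2.885 . \label{tau}
\end{equation}
Setting $\kappa=3$ in this formula gives the two solutions of Ref.~\cite{snoke}.

The value $\kappa=3$ is in fact valid for any $M$ if the bright levels of each dot share one radiative rate $\Gamma$ and the dark levels do not radiate. In that case $t_B=1/\Gamma$, and $u_i=qv_i+1/\Gamma$ solves the equations for $u$. The Schwarz inequality on the dark and bright levels separately gives
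\[
\sigma^2=2q\sum_i\pi_iv_i^2+2mt_B-m^2\ge t_D^2+\frac{1+q}{1-q}\,t_B^2 ,
\]
and the ensemble average follows as before. The two solutions of the two-state model are thus the ends of an interval, all of which is allowed once the dots differ from one another. The same expression for $u$ shows that the mean emission time after thermal pumping of the bright levels is $\tau_0/(1-q)$, a version of Kac's recurrence formula \cite{kac}. For such dots $\tau$ is the difference between the mean delays measured with two-photon and with single-photon excitation.

Table \ref{tab} applies (\ref{tau}) to the InP data of Ref.~\cite{snoke}. The central values of $\tau_d/\tau_r$ at 10 K and 20 K are 5.40 and 5.64. Both fall below (\ref{ratio}), by less than the experimental uncertainty, so adding levels cannot account for them. Differentiation of (\ref{tau}) shows that the interval widens at both ends as $\tau_d$ increases or $\tau_r$ decreases. We therefore evaluate it at the largest $\tau_d$ and the smallest $\tau_r$ within the quoted errors. Below 70 K these values give $\sigma^2/m^2\le0.81$, and the right side of (\ref{cond}) is 0.83, so the intervals are exact. At 75 K the limits are valid, but we do not claim that the lower one is reached.

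The upper limits exceed those of the two-state model by less than 4 ps. The short spin flip time reported for InP is therefore not an artifact of using two levels or identical dots. There is also a lower limit of about 100 ps below 70 K, which requires no choice between solutions. On the other hand, all four intervals contain the range from 107 to 240 ps, so these moments do not establish that $\tau$ changes with temperature. The estimated dark-bright splitting of less than 30 $\mu$eV \cite{yugova}, with the dark states lower, leaves the upper limits valid and reduces the lower ones by less than 5 ps.

The assumptions about the pump and about losses can be partly relaxed. Suppose first that the initial populations are arbitrary, and let $q$ now denote the smallest value of $\pi_i/p_i$. We split each level into two copies, which carry the fractions $qp_i/\pi_i$ and $1-qp_i/\pi_i$ of its weight and of every rate into it, and we pump only the first copies. Detailed balance and $I(t)$ are unchanged. Our proofs never required the pumped levels to be nonradiating, so $\tau_r\le\ell\tau_d/4$ and $m^2/\sigma^2\le1+\ell/2$ hold for any pump.

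A nonradiative rate $\gamma$ common to all levels only multiplies $I(t)$ by $e^{-\gamma t}$; nearly equal rates for dark and bright excitons were found in Ref.~\cite{johansen}. All of the results then hold after $\gamma$ is subtracted from $1/\tau_d$ and $1/\tau_r$, and $\gamma$ is fixed by the quantum yield $(1-\gamma\tau_d)(1-\gamma\tau_r)$.

For unequal losses, let $\phi_i$ be the probability of emission starting from level $i$, and let $\phi$ be its smallest value among the dark levels. By Doob's conditioning rule, the excitons which do emit move with the rates $w_{ij}\phi_j/\phi_i$. These obey detailed balance with weights proportional to $\pi_i\phi_i^2$, and the initial populations, proportional to $p_i\phi_i$, are at most $1/(q\phi^2)$ times the normalized weights. The result for a general pump then gives $\tau_r\le\frac14\tau_d\ln[1/(q\phi^2)]$.

We stress what has not been shown. If the yield is unknown, the shape of the transient sets no upper limit on $\tau$, since a dark level with loss rate $1/\tau_d$ gives the same shape for arbitrarily slow spin flip. Coherent mixing of dark and bright states lies outside (\ref{rate}). The moments in Table \ref{tab} come from the published fits, and a weak slow tail missed by those fits would increase them. The table also relies on the premise of Ref.~\cite{snoke} that the laser creates only dark excitons, with the two dark levels equivalent. This is least secure at 75 K, where higher confined states are occupied.

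Detailed balance alone ties the rise and decay of the luminescence to the time which excitons spend in dark states. It fixes the smallest ratio of decay time to rise time at $4/\ln(1/q)$, and it turns the mean and variance of one transient into an interval for the spin flip time. Under the stated conditions, this time in InP dots at 10 K lies between 107 and 240 ps, whatever the level structure and the disorder.

\begin{table}
\begin{tabular}{l|cccc}
& 10 K & 20 K & 40 K & 75 K \\ \hline
measured rise time (ps) & $55\pm9$ & $53\pm10$ & $54\pm8$ & $45\pm8$ \\
measured decay time (ps) & $297\pm15$ & $299\pm16$ & $349\pm17$ & $502\pm22$ \\
$\tau$, two-state fit (ps) & $209\pm27$ & $218\pm31$ & $255\pm44$ & $445\pm36$ \\ \hline
$\tau$, equal radiative rates (ps) & 121--237 & 109--249 & 112--300 & 81--480 \\
$\tau$, any level scheme (ps) & 107--240 & 96--252 & 98--301 & 64--481 \\
$\tau_0$, any level scheme (ps) & 59--125 & 53--131 & 55--157 & 40--249
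\end{tabular}
\caption{Limits on the time constants of InP dots for $q=1/2$ and no nonradiative loss. The first three rows are from Ref.~\cite{snoke}. The others follow from (\ref{range}) and (\ref{tau}), with $\kappa=3$ in the fourth row and $\kappa=2/\ln2$ in the last two. They include the quoted uncertainties of the rise and decay times and are rounded to the nearest picosecond.}
\label{tab}
\end{table}

\end{document}
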